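\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}

\title{On a noncommutative star-triangle transformation\\
and the associated discrete 3-dimensional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashaev obtained two discrete 3-dimensional equations from the local
Yang-Baxter equation, one for electric networks (Miwa's equation) and one
for the Ising model. We show that both are scalar cases of a single
equation, defined over any ring with involution. It comes from a
star-triangle transformation which applies, in particular, to networks
with noncommuting $N\times N$ conductances. For $N>1$ a generic triangle of
such conductances is equivalent to no star, and we find the larger class of
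networks in which this obstruction disappears. The equation is consistent
in every dimension and solves the tetrahedron equation.

As an application, a generic symmetric block matrix with zero block row
sums is the response matrix of exactly one such network on any
well-connected critical planar graph.
\end{abstract}

\section{Introduction}

The local Yang-Baxter equation (YBE) of Maillet and Nijhoff \cite{MN}
refactorizes a product of three matrices in the opposite order, with new
values of their parameters. The change of parameters is a discrete
3-dimensional evolution. Following Korepanov's work on block matrix models
\cite{Kor}, Kashaev \cite{K} treated in this way the star-triangle relations
(STR) of electric networks and of the Ising model. The first gave Miwa's
bilinear equation \cite{M}, and the second a quartic equation which now
bears Kashaev's name. He also proved the tetrahedron equation (TE) for the
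electric map and conjectured it for the Ising map.

The conjecture has since been proved \cite{KKS,BKT}, and the quartic equation
has been identified with the relation between the principal minors of a
symmetric matrix \cite{KP}. Noncommutative versions are known for Hirota's
equation \cite{Ni,DK} and for the discrete Darboux system \cite{BK,D}. The
Ising case extends to matrices through Korepanov's orthogonal models. For
the electric case we know of no such extension. Doliwa \cite{D} proved that
the incidence constraint behind Miwa's equation is consistent over a
division ring only if the ring is commutative. For matrix conductances the
passage from a triangle to a star fails, as we recall below.

In this paper we construct the noncommutative electric transformation. In
place of an incidence constraint we impose reciprocity, that is, the
conservation of a sesquilinear form, and we let this form depend on new
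variables attached to the edges. Sect.~\ref{sec2} gives the transformation
and the local YBE. In Sect.~\ref{sec3} we show that the resulting difference
equation is consistent and contains both equations of \cite{K}. The TE is
proved in Sect.~\ref{sec4}. In Sect.~\ref{sec5} we extend to matrices the
generic form of the theorem of Curtis, Ingerman and Morrow \cite{CIM} and
Colin de Verdi\`ere, Gitler and Vertigan \cite{CGV}. For matrix conductances,
uniqueness almost everywhere was known \cite{GV}. We obtain also existence
and a complete set of moves.

Several tools are borrowed. Without reciprocity, our linear problem is that
of noncommutative quadrilateral lattices \cite{BK,D}. That Schur complements
preserve a low rank Hermitian part is classical \cite{KS}.
Proposition~\ref{uniq} adapts the factorization in noncommutative Bruhat
cells \cite{BR}. The symplectic view of scalar networks is developed in
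\cite{LP,CGS,BGKT}.

\section{The star-triangle transformation in matrix networks}\label{sec2}

Let $\Gamma$ be a connected graph drawn in a disc, with some vertices on the
boundary circle. An {\em ordinary matrix network} assigns an invertible real
$N\times N$ matrix $C_{uv}$ to each oriented edge, so that $C_{vu}=C_{uv}^T$
and $\sum_vC_{uv}$ is symmetric at each inner vertex $u$. At these vertices
the potentials $q_u\in\mathbb R^N$ obey Kirchhoff's law
\begin{equation}\label{kirch}
\sum_vC_{uv}(q_v-q_u)=0 .
\end{equation}
Symmetric conductances are a special case. So is, up to gauge, a generic
symmetric block operator $M$ with nearest neighbour couplings, such as a
Laplacian with a non-flat connection \cite{Ke}. Indeed, take a function
$\Psi$ with invertible matrix values which solves $M\Psi=0$ at the inner
vertices, and put $C_{uv}=-\Psi_u^TM_{uv}\Psi_v$.

Eliminating the centre $0$ of a star gives the triangle
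$C_{ij}=C_{i0}S^{-1}C_{0j}$, where $S=\sum_jC_{0j}=S^T$. For this triangle
\begin{equation}\label{obst}
C_{12}C_{32}^{-1}C_{31}=C_{10}S^{-1}C_{01}
\end{equation}
is symmetric. For $N>1$ a generic triangle violates this condition, so it is
equivalent to no ordinary star. We therefore enlarge the class of networks.

Let $R$ be an associative ring with unit and with an involution
$x\mapsto x^*$, $(xy)^*=y^*x^*$. Fix $\eps=\pm1$ and $h\in R$ with
$h^*=\eps h$. The {\em electric case} is $R={\rm Mat}_N$, $x^*=x^T$,
$\eps=h=1$.

\begin{defi}\label{def}
A network on a disc divided into quadrilaterals consists of:

(i) an element $s_e\in R$ for each oriented edge $e$, changing sign with the
orientation, such that $s_e^*=-\eps s_e$ and $s_e+h$ is invertible;

(ii) for each face, a relation $\sum_m c_m\phi(m)=0$ between the values of
an $R$-valued function at its four vertices, with invertible $c_m$ and
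$\sum_m c_m=0$, taken up to a common invertible left factor.

Each face must be reciprocal: if $\phi$ and $\tilde\phi$ satisfy its
relation, then the sum around the face of
\begin{equation}\label{omega}
\omega_e=\tilde\phi(m')^*h\,\phi(m)-\tilde\phi(m)^*h\,\phi(m')
+\tilde D^*s_eD
\end{equation}
vanishes. Here $e=(m\to m')$, $D=\phi(m)-\phi(m')$ and
$\tilde D=\tilde\phi(m)-\tilde\phi(m')$.
\end{defi}
A {\em solution} is a function satisfying all the relations. Two networks in
the same polygon are {\em equivalent} if they have the same $s_e$ on the
boundary and their solutions have the same set of boundary values.

To describe the faces, call a square matrix $s=(s_{ij})$ over $R$ an
{\em array} if $s_{ji}=-\eps s_{ij}^*$. Call it {\em regular} if all
$s_{ii}+h$ and all $s_{ij}-s_{ii}$, $i\ne j$, are invertible. For a regular
array and $i,j\ne k$, with $i=j$ allowed, define
\begin{multline}\label{T}
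T_ks_{ij}=-s_{kk}+(s_{kk}-h)(s_{ik}-s_{kk})^{-1}\\
\times(s_{ij}-s_{ik}-s_{kj}+s_{kk})(s_{kj}-s_{kk})^{-1}(s_{kk}+h).
\end{multline}
We use the notation
\[
P_{ij}=s_{ij}+h,\qquad Q_{ij}=s_{ij}-h,\qquad
g_{kj}=1-P_{kk}^{-1}P_{kj}=P_{kk}^{-1}(s_{kk}-s_{kj}).
\]
Then $Q_{ij}=-\eps P_{ji}^*$ and $g_{ki}^*=(s_{kk}-s_{ik})Q_{kk}^{-1}$, and
\begin{equation}\label{key}
\begin{split}
g_{ki}^*(T_ks_{ij}+h)g_{kj}&=P_{ij}-P_{ik}P_{kk}^{-1}P_{kj},\\
g_{ki}^*(T_ks_{ij}-h)g_{kj}&=Q_{ij}-Q_{ik}Q_{kk}^{-1}Q_{kj}.
\end{split}
\end{equation}
Indeed, in each line both sides equal
\[
s_{ij}-s_{ik}-s_{kj}+s_{kk}-(s_{ik}-s_{kk})(s_{kk}\pm h)^{-1}(s_{kj}-s_{kk}).
\]
The involution exchanges the two lines of (\ref{key}), so $T_ks$ is again an
array.

Consider a face with consecutive vertices $n,n_1,n_{12},n_2$. Write
$\phi,\phi_1,\phi_{12},\phi_2$ for the values at these vertices, and
$s_{11},s_{22}$ for the variables on the edges $n\to n_1$, $n\to n_2$.

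\begin{prop}\label{face}
The face satisfies Definition~\ref{def} if and only if $s_{11},s_{22}$ are the
diagonal entries of a regular $2\times2$ array $s$ such that $T_1s_{22}+h$ is
invertible, the relation is
\begin{equation}\label{lin}
\phi_{12}-\phi=g_{12}^{-1}(\phi_{12}-\phi_1)+g_{21}^{-1}(\phi_{12}-\phi_2),
\end{equation}
and the edges $n_1\to n_{12}$, $n_2\to n_{12}$ carry $T_1s_{22}$,
$T_2s_{11}$.
\end{prop}
To prove this, note that any relation of type (ii) has the form (\ref{lin})
with unique invertible $g_{12},g_{21}$. Define $s_{12},s_{21}$ by
$P_{ij}=P_{ii}(1-g_{ij})$, without assuming any symmetry. The solutions of
(\ref{lin}) are
\begin{equation}\label{xi}
\phi_{12}=\phi-\xi_1-\xi_2,\qquad
\phi_i=\phi-P_{ii}^{-1}(P_{i1}\xi_1+P_{i2}\xi_2),
\end{equation}
with arbitrary $\phi,\xi_1,\xi_2$. Adding the increment of
$-\tilde\phi^*h\phi$ to $\omega_e$ does not affect reciprocity, and turns
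$\omega_e$ into
\[
2\tilde\phi(m)^*hD+\tilde D^*(s_e-h)D .
\]
Along the path $n\to n_1\to n_{12}$ the two differences are
$D_1=\xi_1+P_{11}^{-1}P_{12}\xi_2$ and $D_2=g_{12}\xi_2$. If the second edge
carries $s'$, the sum along this path is
\[
2\tilde\phi^*h(\xi_1+\xi_2)+\tilde D_1^*(Q_{11}\xi_1+Q_{12}\xi_2)
+\tilde D_2^*(s'-h)D_2 .
\]
The first term is the same for the path through $n_2$. With
$\hat Q_{21}=-\eps P_{12}^*$, the rest is the form in $\tilde\xi,\xi$ with
the matrix
\[
\begin{pmatrix}Q_{11}&Q_{12}\\ \hat Q_{21}&
\hat Q_{21}Q_{11}^{-1}Q_{12}+g_{12}^*(s'-h)g_{12}\end{pmatrix}.
\]
The other path gives the same expression with the indices $1,2$ exchanged.
The off-diagonal entries agree if and only if $\hat Q_{21}=Q_{21}$, that is,
$s_{21}=-\eps s_{12}^*$. By (\ref{key}), the diagonal entries then agree if
and only if the two remaining edges carry $T_1s_{22}$ and $T_2s_{11}$.
Finally,
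\[
P_{22}-P_{21}P_{11}^{-1}P_{12}=P_{22}\,g_{21}(g_{12}^{-1}+g_{21}^{-1}-1)g_{12}.
\]
So the coefficient of $\phi_{12}$ in (\ref{lin}) is invertible exactly when
$T_1s_{22}+h$ is, and by symmetry exactly when $T_2s_{11}+h$ is. This proves
the proposition. It can be applied at any corner of a face, since
Definition~\ref{def} prefers none.

Ordinary networks are networks in this sense. The flow $C_{uv}-C_{vu}$ has no
divergence at inner vertices. Hence it equals $B_a-B_b$, where $a,b$ are the
faces of $\Gamma$ to the left and right of $u\to v$, and the $B_a$ are skew
matrices. Replace each edge by the quadrilateral $u,a,v,b$, and put $B_a$ on
all edges directed from a vertex of $\Gamma$ to $a$. At the corner $u$ take
\[
s_{11}=B_a,\quad s_{22}=B_b,\quad s_{12}=B_a+C_{vu},\quad s_{21}=B_b-C_{vu}.
\]
This is a regular array, and (\ref{T}) gives $T_1s_{22}=-B_a$,
$T_2s_{11}=-B_b$, as required. With $q_u=\phi(u)$ and $p_a=(1+B_a)\phi(a)$,
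relation (\ref{lin}) reads
\[
p_a-p_b=C_{uv}q_v-C_{vu}q_u .
\]
The compatibility of these equations around $u$ is (\ref{kirch}).

Now tile a regular $2d$-gon by rhombi. Such a tiling can be swept by paths
$v_0,\dots,v_d$ from the bottom vertex to the top one, starting with the left
boundary and ending with the right boundary. Each step passes one rhombus and
replaces one vertex $v_i$ by a new vertex $v_i'$. The successive indices $i$
form a reduced word for the longest permutation of $d$ letters \cite{E}. The
relation on the rhombus reads
\[
\phi(v_i')=\alpha\phi(v_{i-1})+\beta\phi(v_i)+\gamma\phi(v_{i+1}),\qquad
\alpha+\beta+\gamma=1,
\]
with $\alpha,\beta,\gamma$ invertible. In particular, a solution is determined
by its values on the left boundary, and these are arbitrary. The step acts on
the differences $D_r=\phi(v_{r-1})-\phi(v_r)$ by the $d\times d$ matrix $W_i$
which has the block
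\begin{equation}\label{W}
\begin{pmatrix}1-\alpha&\gamma\\ \alpha&1-\gamma\end{pmatrix}
\end{equation}
in the rows and columns $i,i+1$, and is the identity elsewhere.

\begin{prop}\label{uniq}
Two equivalent networks on the same rhombic tiling coincide.
\end{prop}
The boundary values determine the product $L$ of the matrices $W_i$. We show
that $L$ determines its leftmost factor, and induction then gives all the
factors. Let $G$ be the group of upper triangular matrices with invertible
diagonal entries. Let $U_i\subset G$ consist of the unitriangular matrices
with zero $(i,i+1)$ entry. Write $x_i(t)=1+tE_{i,i+1}$, and let $\sigma_i$ be
the matrix of the transposition $(i,i+1)$. Row reduction of (\ref{W}) gives
\[
W_i\in x_i(t)\sigma_iG,\qquad t=\alpha^{-1}-1,
\]
the two pivots being $\alpha$ and $-\alpha^{-1}\beta$. If a permutation
$w=\sigma_iw'$ is longer than $w'$, then $\sigma_iGw'G=U_iwG$, because
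$\sigma_i$ normalizes $U_i$ and $w'^{-1}x_i(t)w'\in G$. By induction on the
length, a product $L$ along a reduced word for $w$, with leftmost factor
$W_i$, lies in $x_i(t)U_iwG$.

Suppose that $L$ also lies in $x_i(\tilde t)U_iwG$. Then $w^{-1}yw\in G$ for a
unitriangular $y$ with $y_{i,i+1}=t-\tilde t$. Conjugation by $w$ moves this
entry below the diagonal, so $t=\tilde t$. Thus $L$ determines $\alpha$. The
same argument with lower triangular matrices determines $\gamma$. Hence all
the relations are determined. Proposition~\ref{face}, applied at $v_i$ in each
step, then determines the edge variables from those on the left boundary. The
proposition is proved.

A hexagon has two rhombic tilings, which we view as the two halves of the
surface of a cube. Write $e_I=\sum_{i\in I}e_i$ for $I\subset\{1,2,3\}$. The
inner vertices of the two tilings are $n$ and $n+e_1+e_2+e_3$. By
Proposition~\ref{face}, a network on the first tiling is described by a
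$3\times3$ array $s$ at $n$.

\begin{theo}\label{stt}
Suppose that $s$, all $T_ks$ and all $T_jT_ks$ are regular. Then there is a
unique equivalent network on the second tiling. Its face at the corner
$n+e_k$ is described by the array $T_ks$ given by (\ref{T}).
\end{theo}
Uniqueness is Proposition~\ref{uniq}. To prove existence, note first that by
(\ref{key}) every principal submatrix $P_I$ of $P$ is invertible. For
arbitrary $\phi(n)$ and $\eta_1,\eta_2,\eta_3\in R$ put
\begin{equation}\label{cube}
\phi(n+e_I)=\phi(n)-\sum_{j\in I}\xi_j,\qquad
\sum_{j\in I}P_{ij}\xi_j=\eta_i\quad(i\in I),
\end{equation}
where $\xi$ depends on $I$. By (\ref{xi}), this is the general solution on the
three faces at $n$. For $I\ni k$ eliminate $\xi_k$ and set
$\xi_j'=g_{kj}\xi_j$. Using (\ref{key}), we get
\begin{gather*}
\phi(n+e_I)=\phi(n+e_k)-\sum_{j\in I\setminus k}\xi_j',\\
\sum_{j\in I\setminus k}(T_ks_{ij}+h)\xi_j'
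=(g_{ki}^*)^{-1}(\eta_i-P_{ik}P_{kk}^{-1}\eta_k).
\end{gather*}
This is (\ref{cube}) for the array $T_ks$, so $\phi$ satisfies the three new
relations. The old boundary values are therefore among the new ones. Both sets
are freely parametrized by the values on the left boundary, so they coincide.

It remains to check the edges. The boundary edge from $n+e_k$ in the direction
$e_i$ carries $T_ks_{ii}$ in both tilings. The new inner edge in the direction
$e_i$ receives $T_jT_ks_{ii}$ from one face and $T_kT_js_{ii}$ from another,
where $\{i,j,k\}=\{1,2,3\}$. Add the reciprocity conditions of the three new
faces. The boundary terms sum to zero, by the reciprocity of the old faces.
What remains is
\[
\sum_i\pm\tilde D_i^*(T_jT_ks_{ii}-T_kT_js_{ii})D_i=0,
\]
where $D_i$ is the difference along the $i$-th new inner edge. The $D_i$ and
$\tilde D_i$ are arbitrary, so the two values agree. The theorem is proved.

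For example, in the electric case let $s_{ii}=0$, and let $s_{23}=A_1$,
$s_{31}=A_2$, $s_{12}=A_3$ be real, symmetric and positive definite. With
$S=A_1+A_2+A_3$, formula (\ref{T}) gives
\[
T_ks_{ii}=0,\qquad T_3s_{12}=-A_2^{-1}SA_1^{-1},\qquad
T_jT_ks_{ii}=A_2S^{-1}A_1-A_1S^{-1}A_2,
\]
and the cyclic images of the middle equation. The regularity conditions always
hold here. If $n$ is a vertex of $\Gamma$, the $A_i$ are the conductances of a
star, and the last matrix is attached to the face of the new triangle. If $n$
is a face of $\Gamma$, the $A_i$ are the resistances of a triangle. The same
matrix is then attached to the centre of the new star, which is what removes
the obstruction (\ref{obst}).

In terms of the matrices (\ref{W}), Theorem~\ref{stt} is the local YBE
\begin{equation}\label{lybe}
W_1W_2W_1=W_2W_1W_2,
\end{equation}
each factor having the parameters of its own face. In the real electric case
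it also has an operator form. Put $\phi=0$ at both ends of the sweeping paths,
and let the two inner values lie in $\mathbb R^N$. The sum of $\omega_e$ along
a path is then a skew form on $\mathbb R^{2N}$. It is nondegenerate for
$s_e=0$, hence generically, and each step preserves it by reciprocity. Choose
Darboux bases and lift to the metaplectic group. Then (\ref{lybe}) becomes an
identity, up to a sign, between products of three Gaussian unitary operators
in $L^2(\mathbb R^N)$. For $N=1$ this is the operator STR of \cite{K}.

\section{A difference equation associated with the noncommutative STR}
\label{sec3}

Let $s(n)$, $n\in\mathbb Z^d$, $d\ge3$, be regular $d\times d$ arrays.
Theorem~\ref{stt}, imposed on every elementary cube, gives the system
\begin{equation}\label{eq}
s_{ij}(n+e_k)=T_ks_{ij}(n),\qquad i,j\ne k,
\end{equation}
with the linear problem (\ref{lin}). From now on $T_k$ also denotes the shift
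by $e_k$.

\begin{theo}\label{subst}
The substitution $s_{ij}=(\psi_i^*)^{-1}\Omega_{ij}\psi_j^{-1}-h$, with
invertible $\psi_i$, reduces (\ref{eq}) to
\begin{equation}\label{Om}
T_k\Omega_{ij}=\Omega_{ij}-\Omega_{ik}\Omega_{kk}^{-1}\Omega_{kj},\qquad
T_k\psi_j=\psi_j-\psi_k\Omega_{kk}^{-1}\Omega_{kj}\qquad(i,j\ne k),
\end{equation}
with the invariant constraint
\begin{equation}\label{con}
\Omega_{ij}+\eps\Omega_{ji}^*=2\psi_i^*h\psi_j .
\end{equation}
Every regular solution arises in this way. The system is consistent for all
$d$: for a set of directions $I$ and $i,j\notin I$, the shifts $T_k$,
$k\in I$, applied in any order, give
\begin{equation}\label{sol}
\Omega_{ij}-\Omega_{iI}\Omega_{II}^{-1}\Omega_{Ij},\qquad
\psi_j-\psi_I\Omega_{II}^{-1}\Omega_{Ij}.
\end{equation}
\end{theo}
For the proof put $\Omega_{ij}=\psi_i^*P_{ij}\psi_j$. Then (\ref{con}) says
that $s$ is an array. By (\ref{key}), the right sides of (\ref{Om}) are
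\[
(g_{ki}\psi_i)^*(T_ks_{ij}+h)(g_{kj}\psi_j)\qquad\text{and}\qquad g_{kj}\psi_j .
\]
So a step of (\ref{Om}) induces a step of (\ref{eq}) and preserves
(\ref{con}). This step is Gaussian elimination with the pivot $\Omega_{kk}$ in
the matrix $\Omega$ bordered by the row $\psi$. Several steps give the Schur
complement (\ref{sol}), whatever their order. In particular, for a given
solution of (\ref{eq}) the equations $T_k\psi_j=g_{kj}\psi_j$, $k\ne j$, are
compatible. They determine $\psi_j$ from arbitrary invertible values on the
$j$-th axis, which completes the proof.

We now recover the two equations of \cite{K}. Subscripts of $\tau$ denote
shifts.

\begin{theo}\label{scalar}
Let $d=3$ and $R=\mathbb C$, with the trivial involution.

(a) For $\eps=h=1$, the regular solutions of (\ref{eq}) are given by
$s_{ii}=0$ and $s_{ij}=\tau\tau_{ij}/\tau_i\tau_j$, $i<j$, where $\tau$ is a
nowhere vanishing solution of Miwa's equation
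\begin{equation}\label{Miwa}
\tau\tau_{123}=\tau_1\tau_{23}-\tau_2\tau_{13}+\tau_3\tau_{12}.
\end{equation}

(b) For $\eps=-1$, $h=0$, there is a function $\tau$ with
$\tau_k/\tau=\Omega_{kk}$, and it satisfies Kashaev's equation
\begin{equation}\label{Kash}
2\sum_{a=0}^3z_a^2+4\tau\tau_{12}\tau_{13}\tau_{23}
+4\tau_1\tau_2\tau_3\tau_{123}=\Bigl(\sum_{a=0}^3z_a\Bigr)^2,
\end{equation}
where $z_0=\tau\tau_{123}$ and $z_i=\tau_i\tau_{jk}$ for
$\{i,j,k\}=\{1,2,3\}$. On one cube, every generic solution of (\ref{Kash})
arises in this way.
\end{theo}
In case (a) the array is skew, and (\ref{T}) becomes
\[
\frac{T_ks_{ij}}{s_{ij}}=\frac{s_{12}-s_{13}+s_{23}}{s_{12}s_{13}s_{23}},
\qquad\{i,j,k\}=\{1,2,3\}.
\]
The equality of the three ratios is the condition for $\tau$ to exist. Their
common value is
$\tau_1\tau_2\tau_3\tau_{123}/\tau\tau_{12}\tau_{13}\tau_{23}$, and comparison
with the right side gives (\ref{Miwa}).

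In case (b) the matrix $\Omega$ is symmetric. The product
$\Omega_{kk}T_k\Omega_{jj}$ is symmetric in $j,k$, so $\tau$ exists, and
$\tau(n+e_I)/\tau(n)=\det\Omega_{II}$. Normalize $\tau(n)=1$. Then
$\Omega_{ij}^2=\tau_i\tau_j-\tau_{ij}$, and the expansion of $\det\Omega$ gives
\[
\tau_{123}+2\tau_1\tau_2\tau_3-z_1-z_2-z_3=2\Omega_{12}\Omega_{13}\Omega_{23}.
\]
The square of this equation is (\ref{Kash}). Conversely, seven generic values
of $\tau$ determine $\Omega$ up to the signs of its off-diagonal entries. These
signs give both roots $\tau_{123}$, and a generic $\psi$ makes the arrays
regular. This proves the theorem.

Without (\ref{con}), system (\ref{Om}) is a form of the noncommutative Darboux
system. For $h=0$ the constraint is its Hermitian or skew-Hermitian reduction,
the counterpart of the orthogonal and symplectic models of \cite{Kor}, and we
claim no novelty for this case. In the electric case $\Omega$ is a rank $N$
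perturbation of the skew matrix $(\Omega_{ij}-\psi_i^*\psi_j)$. For even $N$
this relates the system to the symplectic model. For odd $N$, including $N=1$,
the diagonal blocks of the skew matrix are singular and cannot serve as
pivots, whereas (\ref{eq}) makes sense for every $N$.

\section{Solutions to the tetrahedron equation}\label{sec4}

The octagon has eight rhombic tilings, and hexagon flips arrange them in a
cycle. Each rhombus is labelled by its two edge directions. Number the pairs
$12,13,23,14,24,34$ by $1,\dots,6$. Start from the tiling whose sweep passes
the rhombi in this order. Two chains of four flips lead from it to the
opposite tiling. They use the triples of rhombi $123$, $145$, $246$, $356$ in
opposite orders. Let $\Phi_{abc}$ be the transformation of Theorem~\ref{stt}
in the hexagon formed by the rhombi $a,b,c$.

\begin{theo}\label{te}
For any ring with involution and any $\eps,h$ as above, the TE
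\begin{equation}\label{tet}
\Phi_{123}\circ\Phi_{145}\circ\Phi_{246}\circ\Phi_{356}=
\Phi_{356}\circ\Phi_{246}\circ\Phi_{145}\circ\Phi_{123}
\end{equation}
holds on every network for which both sides are defined.
\end{theo}
Indeed, each flip replaces a network by an equivalent one. The two sides
therefore give equivalent networks on the same tiling, and these coincide by
Proposition~\ref{uniq}.

Fix the four edge variables on the left boundary. By Proposition~\ref{face}, a
network is then determined by one element of $R$ per rhombus, namely $s_{12}$
at its left corner. So (\ref{tet}) is an identity between rational maps of
$R^6$. The map $\Phi_{abc}$ changes only the coordinates $a,b,c$. It depends
on the others only through the three edge variables on the left side of its
hexagon, so the TE is of dynamical type.

In the electric case with $N=1$ all edge variables vanish, and (\ref{tet}) is
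the TE for the electric map proved in \cite{K}. For any $N$, all flips are
defined on the {\em scalar} networks, whose conductances are positive
multiples of the unit matrix. Hence both sides of (\ref{tet}) are defined for
generic $N\times N$ matrices.

\section{The response matrix}\label{sec5}

Consider the electric case over $\mathbb C$, and let solutions take values in
$\mathbb C^N$. Take a rhombic tiling of the $2d$-gon and colour its vertices
alternately. The diagonals joining the vertices of one colour form a graph
$\Gamma$. These graphs are the well-connected critical graphs with $d$
boundary vertices \cite{CIM,CGV}. Denote the boundary values in cyclic order by
$q_1,p_1,\dots,q_d,p_d$, with the $q_j$ at the vertices of $\Gamma$.

Suppose that $s_e=0$ on the boundary. We call $\Lambda$ the {\em response
matrix} of the network if the boundary values of its solutions are exactly
those satisfying
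\[
p_j-p_{j-1}=\sum_k\Lambda_{jk}q_k,\qquad j\in\mathbb Z/d\mathbb Z .
\]
For an ordinary network this is, up to a sign, the map from boundary
potentials to currents.

\begin{theo}\label{resp}
Let $\Lambda$ be a generic symmetric $dN\times dN$ matrix whose blocks satisfy
$\sum_k\Lambda_{jk}=0$. On each tiling there is exactly one network with
$s_e=0$ on the boundary and with response matrix $\Lambda$. It is real if
$\Lambda$ is real. The networks on different tilings are connected by
star-triangle transformations.
\end{theo}
Uniqueness is Proposition~\ref{uniq}, and reality follows from it by complex
conjugation. We prove existence by counting dimensions. The matrices $\Lambda$
form a vector space of dimension
\[
\delta=\tfrac12N(d-1)\bigl(N(d-1)+1\bigr).
\]
By Proposition~\ref{face}, the networks with $s_e=0$ on the left boundary form
an open subset of an affine space of dimension $N^2d(d-1)/2$. Impose $s_e=0$ on
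$d-1$ edges of the right boundary. These are $(d-1)N(N-1)/2$ equations, and
they hold for scalar networks. An irreducible component $Y$ of their zero set
through a scalar network therefore has
\[
\dim Y\ge\tfrac12N^2d(d-1)-\tfrac12(d-1)N(N-1)=\delta .
\]

The variable $\sigma$ on the last boundary edge also vanishes on $Y$. To see
this, consider the skew form $\sum_e\omega_e$ on the $2dN$-dimensional space
of functions on the boundary. By reciprocity, the boundary values of solutions
form an isotropic subspace $V$, of dimension $(d+1)N$. So the radical of the
form has dimension at least $2N$. By (\ref{omega}), a function lies in the
radical if and only if
\[
(s_{e'}+1)D_{e'}=(s_e-1)D_e
\]
for all consecutive boundary edges $e,e'$. Such a function is determined by
one of its values and by the difference $D$ on the last edge. Going once round
the boundary gives $(\sigma-1)D=-(\sigma+1)D$, that is, $\sigma D=0$. Hence the
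radical has dimension at most $N+\dim\ker\sigma$, and $\sigma=0$.

The form is now
\[
\sum_j\bigl((\tilde p_j-\tilde p_{j-1})^Tq_j-\tilde q_j^T(p_j-p_{j-1})\bigr).
\]
Its radical consists of the functions with constant $q$ and constant $p$, and
$V$ is maximal isotropic. Suppose that $q=0$ forces $p$ to be constant on $V$.
Then $V$ is given by a symmetric response matrix with zero block row sums.
This condition is open, and it holds for scalar networks by the maximum
principle. We thus have a morphism from a dense open subset of $Y$ to the
space of matrices $\Lambda$. It is injective and $\dim Y\ge\delta$, so its
image contains a dense open set. This proves existence.

Finally, any two tilings are connected by flips \cite{E}. These flips are
defined on scalar networks, hence on a dense open subset of $Y$, and they
preserve $\Lambda$. The last assertion now follows from uniqueness.

The count also shows that none of the new variables can be spared. An ordinary
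network with $B_a=0$ on the boundary faces has $N(N+1)/2$ parameters for each
edge of $\Gamma$ and $N(N-1)/2$ for each inner face. The tiling has $d(d-1)/2$
rhombi and $(d-1)(d-2)/2$ inner vertices. So the total falls short of $\delta$
by exactly $N(N-1)/2$ for each inner vertex of $\Gamma$.

\section{Summary}

The star-triangle transformation (\ref{T}) is defined over any ring with
involution. It solves the local YBE (\ref{lybe}) and the TE (\ref{tet}), and
gives the consistent lattice system (\ref{eq}). The scalar cases of this system
are Miwa's equation (\ref{Miwa}) and Kashaev's equation (\ref{Kash}). For
matrices it supplies the missing passage from a triangle to a star. The
resulting networks parametrize generic response matrices, uniquely up to
star-triangle transformations.

For $N>1$ the transformation is defined only generically, and we assert no
positivity property. We have also not reduced (\ref{eq}) to an equation for one
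scalar function when $N>1$.

\begin{thebibliography}{99}
\bibitem{MN} J.M. Maillet, F.W. Nijhoff, Integrability for multidimensional
lattice models, Phys. Lett. B 224 (1989) 389.
\bibitem{Kor} I.G. Korepanov, Algebraic integrable dynamical systems,
2+1-dimensional models in wholly discrete space-time, and inhomogeneous models
in 2-dimensional statistical physics, solv-int/9506003.
\bibitem{K} R.M. Kashaev, On discrete three-dimensional equations associated
with the local Yang-Baxter relation, Lett. Math. Phys. 38 (1996) 389.
\bibitem{M} T. Miwa, On Hirota's difference equations, Proc. Japan Acad. A 58
(1982) 9.
\bibitem{KKS} R.M. Kashaev, I.G. Korepanov, S.M. Sergeev, Functional
tetrahedron equation, Theor. Math. Phys. 117 (1998) 1402.
\bibitem{BKT} B. Bychkov, A. Kazakov, D. Talalaev, Functional relations on
anisotropic Potts models: from Biggs formula to the tetrahedron equation,
SIGMA 17 (2021) 035.
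\bibitem{KP} R. Kenyon, R. Pemantle, Principal minors and rhombus tilings,
J. Phys. A 47 (2014) 474010.
\bibitem{Ni} J.J.C. Nimmo, On a non-Abelian Hirota-Miwa equation, J. Phys. A 39
(2006) 5053.
\bibitem{DK} A. Doliwa, R.M. Kashaev, Non-commutative bi-rational maps
satisfying Zamolodchikov equation, and Desargues lattices, arXiv:2005.11840.
\bibitem{BK} L.V. Bogdanov, B.G. Konopelchenko, Lattice and $q$-difference
Darboux-Zakharov-Manakov systems via $\bar\partial$-dressing method,
J. Phys. A 28 (1995) L173.
\bibitem{D} A. Doliwa, Geometric algebra and quadrilateral lattices,
arXiv:0801.0512.
\bibitem{CIM} E.B. Curtis, D. Ingerman, J.A. Morrow, Circular planar graphs and
resistor networks, Linear Algebra Appl. 283 (1998) 115.
\bibitem{CGV} Y. Colin de Verdi\`ere, I. Gitler, D. Vertigan, R\'eseaux
\'electriques planaires II, Comment. Math. Helv. 71 (1996) 144.
\bibitem{GV} F. Guevara Vasquez, T.G. Draper, J.C.-L. Tse, T.E. Wallengren,
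K. Zheng, Matrix valued inverse problems on graphs with application to
elastodynamic networks, arXiv:1806.07046.
\bibitem{KS} T. Kailath, A.H. Sayed, Displacement structure: theory and
applications, SIAM Rev. 37 (1995) 297.
\bibitem{BR} A. Berenstein, V. Retakh, Noncommutative double Bruhat cells and
their factorizations, Int. Math. Res. Not. (2005) 477.
\bibitem{LP} T. Lam, P. Pylyavskyy, Electrical networks and Lie theory,
arXiv:1103.3475.
\bibitem{CGS} S. Chepuri, T. George, D.E. Speyer, Electrical networks and
Lagrangian Grassmannians, arXiv:2106.15418.
\bibitem{BGKT} B. Bychkov, V. Gorbounov, A. Kazakov, D. Talalaev, Electrical
networks, Lagrangian Grassmannians and symplectic groups, arXiv:2109.13952.
\bibitem{Ke} R. Kenyon, Spanning forests and the vector bundle Laplacian,
Ann. Probab. 39 (2011) 1983.
\bibitem{E} S. Elnitsky, Rhombic tilings of polygons and classes of reduced
words in Coxeter groups, J. Combin. Theory A 77 (1997) 193.
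\end{thebibliography}

\end{document}
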